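# Trilepton Events and Dark Matter Scattering: No-lose in the Slepton Null Region?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference between slepton and $Z$ exchange can erase the decay $\tilde\chi^0_2\to\tilde\chi^0_1\ell^+\ell^-$. This "null" region is the gap in the Tevatron no-lose argument of Dedes, Dreiner, Nierste and Richardson, and it still restricts the LHC bounds on wino–bino spectra. We show that its depth is controlled by the coupling of the lightest neutralino to the Higgs boson. Take $\mu>0$, a bino-like neutralino above 65 GeV, and a neutralino splitting between 25 GeV and $m_Z$. Under stated conditions on the sleptons, either the spin-independent nucleon cross section exceeds $1.4\times10^{-47}\,{\rm cm}^2$, or the lepton pair yield is at least one quarter of its value without slepton exchange. This tree-level result is exact in the neutralino mixing, includes spin correlations, and holds for all cuts symmetric in the two leptons. We also treat $\mu<0$ and bound the yield of the third lepton. An example shows that the pair yield can drop by more than a factor of 200 if the Higgs coupling is large.

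## 1 Introduction and Motivation

Dedes, Dreiner, Nierste and Richardson [1] found that trilepton events and $B_s\to\mu^+\mu^-$ probe complementary parts of minimal supergravity (mSUGRA). For $M_{1/2}\lesssim250$ GeV, the former cover small $\tan\beta$ and the latter covers large $\tan\beta$. Their argument fails at small $\tan\beta$ for $200\lesssim M_0\lesssim370$ GeV. There slepton exchange cancels $Z$ exchange in the decay of $\tilde\chi^0_2$, and neither signal is visible.

Gluino searches have since excluded that part of mSUGRA, but the null region persists in the general MSSM. Winos of a few hundred GeV with three-body decays to a bino are still allowed, and they are a main target of the LHC lepton searches [2].

Bharucha, Heinemeyer and von der Pahlen [3] found substantial destructive interference for slepton masses up to about $5|\mu|$. They concluded that the published limits apply only to very heavy sleptons, and they left open whether the chargino decay suffers in the same way. The most complete electroweakino fit to date [4] decouples the sleptons. For models with lighter sleptons, the yields have to be recast point by point [5].

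In this letter we replace the assumption of decoupled sleptons by an inequality. A deep null requires both lepton chiralities to cancel at once. This needs wino–bino mixing, which in turn is fixed by the couplings that govern dark matter scattering. Direct detection therefore covers the region which both observables of Ref. [1] miss.

We first derive the relation between mixing and scattering. We then bound the lepton yields from below at each point of phase space. We know of no earlier bound of this kind. All numbers follow from closed formulae, and no simulation is used.

## 2 The Higgs coupling of the lightest neutralino

We use the conventions of Ref. [6], with $s_W^2=0.231$, $m_Z=91.19$ GeV, $m_W=c_Wm_Z$ and $v=246$ GeV. The neutralino mass matrix is taken to be real, with orthogonal mixing matrix $N$ and signed eigenvalues $m_i$. We assume:

**(A1)** $0<m_1<m_2<|\mu|$, $\ \Delta\equiv m_2-m_1<m_Z$, $\ \tan\beta>1$, $\ M_2>m_1$, $\ N_{11}^2\ge0.9$ and $N_{22}\neq0$.

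Gaugino mass unification is not required. Define

$$
z_i=c_WN_{i2}-s_WN_{i1},\qquad w=-\frac{c_WN_{12}}{s_WN_{11}},\qquad b=\frac{s_WN_{21}}{c_WN_{22}},\qquad p_i=m_Z^2\,\frac{m_i+\mu\sin2\beta}{\mu^2-m_i^2}. \tag{1}
$$

Thus $w$ measures the wino content of $\tilde\chi_1^0$, and $b$ the bino content of $\tilde\chi_2^0$. We have $z_1=-s_WN_{11}(1+w)$ and $z_2=c_WN_{22}(1-b)$. Assumption (A1) gives $|w|<0.61$.

The higgsino rows of the eigenvalue equation are solved by the known expressions

$$
N_{i3}=-m_Zz_i\frac{m_ic_\beta+\mu s_\beta}{\mu^2-m_i^2},\qquad N_{i4}=m_Zz_i\frac{m_is_\beta+\mu c_\beta}{\mu^2-m_i^2}. \tag{2}
$$

Multiplying out, we obtain

$$
N_{13}N_{23}-N_{14}N_{24}=\frac{m_Z^2z_1z_2}{\Lambda^2},\qquad \Lambda^2=\frac{(\mu^2-m_1^2)(\mu^2-m_2^2)}{|\cos2\beta|\,(\mu^2-m_1m_2)}, \tag{3}
$$

$$
N_{13}N_{23}+N_{14}N_{24}=q\,z_1z_2,\qquad q=\frac{m_Z^2+p_1(m_1+m_2)}{\mu^2-m_2^2}. \tag{4}
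$$

Since $|\sin2\beta|\le1$, we have $0<q\le m_Z^2/(|\mu|-m_2)^2$. Orthogonality of the two eigenvectors reads $b/s_W^2-w/c_W^2=(1+w)(1-b)q$, so that

$$
b=s_W^2\,\frac{w/c_W^2+(1+w)q}{1+s_W^2(1+w)q}. \tag{5}
$$

The gaugino rows read

$$
(m_i-M_1)N_{i1}=s_Wp_iz_i,\qquad (M_2-m_i)N_{i2}=c_Wp_iz_i . \tag{6}
$$

In the decoupling limit, the coupling of $\tilde\chi^0_1$ to the light Higgs boson is $g_h=\partial m_1/\partial v$ [7]. Only the gaugino–higgsino block of the mass matrix depends on $v$, and it does so linearly. Hence

$$
g_h=\frac{2m_Z}{v}\,z_1(c_\beta N_{13}-s_\beta N_{14})=-\frac{2p_1z_1^2}{v}. \tag{7}
$$

Eq. (6) gives $(M_2-m_1)w=c_W^2p_1(1+w)$. Eliminating $p_1$, we find

$$
w(1+w)=-\frac{c_W^2\,v\,g_h}{2s_W^2N_{11}^2\,(M_2-m_1)}. \tag{8}
$$

By Eqs. (5) and (8), small $g_h$ and small $q$ force both $w$ and $b$ to be small.

With squarks and heavy Higgs bosons decoupled, the spin-independent cross section is

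$$
\sigma_{\rm SI}=\frac{m_r^2}{\pi}\left(\frac{g_hf_Nm_N}{v\,m_h^2}\right)^2\simeq5.9\times10^{-43}\,g_h^2\ {\rm cm}^2 . \tag{9}
$$

Here $m_r\simeq m_N$ is the reduced mass, $f_N=0.30$ and $m_h=125$ GeV. For masses between 65 and 300 GeV, the LZ limit [8] is about $10^{-47}\,{\rm cm}^2$ or lower, provided that $\tilde\chi^0_1$ is all of the dark matter.

## 3 Multilepton SUSY events

The dip in the leptonic branching ratio of $\tilde\chi_2^0$ is known from the early Tevatron studies [9]. Nojiri and Yamada [10] analysed the matrix element and the dilepton spectrum. Phalen and Pierce [11] explained the sign of the left-handed interference for large $\mu$. Our treatment differs from these works and from Ref. [3] in two ways:

- We keep both chiralities exactly in the mixing, and we minimise over the slepton mass analytically.
- We compare differential rates, so the bounds do not depend on a particular acceptance.

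### 3.1 Amplitudes

Let $f$ be a massless left-handed Weyl fermion with isospin $T_3$ and hypercharge $Y_f$. Write $g_f=T_3-Q_fs_W^2$ and $\kappa_i^f=c_WT_3N_{i2}+s_WY_fN_{i1}$. For $\tilde\chi_2^0(p)\to\tilde\chi^0_1f(k)\bar f(\bar k)$, put $s=(k+\bar k)^2$, $t=(p-\bar k)^2$ and $u=(p-k)^2$. Then $0\le s\le\Delta^2$ and $m_1^2\le t,u\le m_2^2$.

After a Fierz transformation, the two spinor structures of the amplitude have coefficients $A_f(t)$ and $A_f(u)$, where

$$
A_f(x)=g_Z^2\left[-\frac{g_f\,(N_{13}N_{23}-N_{14}N_{24})}{2(m_Z^2-s)}+\frac{\kappa_1^f\kappa_2^f}{m_{\tilde f}^2-x}\right]. \tag{10}
$$

By Eq. (3), $A_f(x)$ equals the $Z$ term times $1-y_f(x)$, with

$$
y_f(x)=k_f\,\frac{\Lambda^2(1-s/m_Z^2)}{m_{\tilde f}^2-x},\qquad k_f=\frac{2\kappa_1^f\kappa_2^f}{g_fz_1z_2}. \tag{11}
$$

We label $f=\ell_L,\ell^c,\nu$ by $L,R,\nu$, and call the slepton masses $m_L,m_R,m_\nu$. The three values of $g_f$ are $-g_L$, $-g_R$ and $1/2$, where $g_L=0.269$ and $g_R=0.231$. Inserting Eq. (1) gives

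$$
k_L=\frac{(1-w)(1+b)}{2g_L(1+w)(1-b)}>0,\qquad \frac{k_R}{k_L}=\frac{4g_L}{g_R}\,\frac{b}{(1-w)(1+b)},\qquad k_\nu=1 . \tag{12}
$$

For a parent with spin vector $S$, and with $A_t=A_f(t)$, $A_u=A_f(u)$, the squared amplitude is proportional to

$$
\begin{aligned}
&2A_t^2\,(t-m_1^2)\,(p-m_2S)\cdot\bar k+2A_u^2\,(u-m_1^2)\,(p+m_2S)\cdot k\\
&\quad+2A_tA_um_1\left\{m_2s-2\left[(p\cdot k)(S\cdot\bar k)-(p\cdot\bar k)(S\cdot k)\right]\right\}.
\end{aligned} \tag{13}
$$

The overall sign of $S$ will play no role. The spin average is the positive semidefinite form

$$
Q(A_t,A_u)=A_t^2T_t+A_u^2T_u+2A_tA_uI, \tag{14}
$$

where $T_x=(m_2^2-x)(x-m_1^2)\ge0$ and $I=m_1m_2s\ge0$.

### 3.2 Signal

We work at tree level in the narrow-width approximation, and neglect the $W$ and $Z$ widths. We count electrons and muons emitted directly in the gaugino decays. Two further assumptions are made.

**(A2)** The sleptons are flavour universal, unmixed, and heavier than $\tilde\chi_2^0$ and $\tilde\chi^\pm_1$. They obey $m_L^2-m_2^2\le1.1\,(m_X^2-m_2^2)$ for $X=R,\nu$.

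Since $m_L^2-m_\nu^2=m_W^2|\cos2\beta|$, the last condition holds whenever $m_R^2\ge m_L^2\ge m_2^2+(266\ {\rm GeV})^2$.

**(A3)** For each gaugino, the width outside the channels $\tilde\chi_1^0\ell\ell$, $\tilde\chi_1^0\nu\nu$ and $\tilde\chi_1^0\ell\nu$ does not depend on the slepton masses. It is at least twice the width into these channels without slepton exchange.

Gauge boson exchange into quarks alone gives the ratios 2.24 for $\tilde\chi_2^0$ and 2 for $\tilde\chi_1^\pm$. Higgs-mediated decays only increase them.

We compare three yields for the same gaugino parameters, squark masses and cuts:

- $\mathcal N$ is the full yield.
- $\mathcal N'$ has slepton exchange removed from the $\tilde\chi_2^0$ decay.
- $\mathcal N_\infty$ has it removed from both decays, as in Ref. [4].

Production at a hadron collider is the same in all three cases. For selections inclusive in the chargino decay, $\mathcal N'=\mathcal N_\infty$.

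### 3.3 Cuts

We allow any non-negative efficiency with two properties.

1. It requires the lepton pair from $\tilde\chi_2^0$ and is unchanged when the two lepton momenta are exchanged.
2. It depends on the invisible particles only through their total momentum.

The usual cuts on transverse momenta, rapidities, masses, isolation and missing energy qualify. This holds for dilepton events and for $e^+e^-\mu^\pm$ and $\mu^+\mu^-e^\pm$ events. Same-flavour trileptons qualify if the cuts do not use the charges to pair the leptons. For any other selection, our bounds apply to each symmetric subsample.

The terms linear in $S$ in Eq. (13) are odd under $k\leftrightarrow\bar k$, which is a known property of Majorana decays [12]. By property 1 they drop out of the yield. It is therefore enough to compare the spin averages (14), even when $\tilde\chi_2^0$ is polarised and correlated with the chargino.

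## 4 Discussion

### 4.1 The lepton pair

Let $n(s,t)$ be the spin-averaged differential width into $\ell^+\ell^-$, divided by its value without sleptons. Let $d$ be the same ratio for the total width. By Section 3.3,

$$
\mathcal N\ge\mathcal N'\,\min_{s,t}\,n(s,t)/d . \tag{15}
$$

**Result 1.** *Suppose that $y_R\le\eta\,y_L$ throughout the Dalitz plot, with $0\le\eta<1$. Then at every point*

$$
n\ge F(\eta)\equiv\frac{g_L^2g_R^2\,(1-\eta)^2}{(g_L^2+g_R^2)(g_L^2+\eta^2g_R^2)}. \tag{16}
$$

*Proof.* At a given point, define the average

$$
\langle h\rangle=\frac{(T_t+I)\,h(t)+(T_u+I)\,h(u)}{Q(1,1)} .
$$

Its weights are non-negative and sum to one. The Cauchy–Schwarz inequality for $Q$, and $2h(t)h(u)\le h(t)^2+h(u)^2$, give

$$
\langle h\rangle^2\le\frac{Q(h(t),h(u))}{Q(1,1)}\le\langle h^2\rangle . \tag{17}
$$

Apply the left inequality to $h=1-y_L$ and to $h=1-y_R$. With $y=\langle y_L\rangle$ and $(X)_+=\max(X,0)$, we obtain

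$$
n\ge n_\eta(y)\equiv\frac{g_L^2(1-y)^2+g_R^2(1-\eta y)_+^2}{g_L^2+g_R^2}. \tag{18}
$$

For $\eta y\le1$, completing the square gives

$$
n_\eta(y)=F(\eta)+\frac{g_L^2+\eta^2g_R^2}{g_L^2+g_R^2}\,(y-y_0)^2,\qquad y_0=\frac{g_L^2+\eta g_R^2}{g_L^2+\eta^2g_R^2}. \tag{19}
$$

For $\eta y>1$, the function $n_\eta$ is increasing. ∎

The bound is sharp in the contact limit, where the $y_f$ are constant. Equality then holds at $y_L=y_0$, $y_R=\eta y_0$. In particular $F(0)=0.42$, so left-handed sleptons alone cannot produce a deep null.

To control the total width, define

$$
Y=\frac{k_L\Lambda^2}{m_L^2-m_2^2},\qquad \omega=\frac{m_L^2-m_1^2}{(m_L^2-m_2^2)(1-\Delta^2/m_Z^2)} . \tag{20}
$$

Then $Y/\omega\le y_L\le Y$.

**Result 2.** *Assume (A1)–(A3), and either $Y\le2.4$ or $\omega\le1.9$. Then at least one of the following holds:*

$$
\text{(a) }\ \mathcal N\ge\tfrac14\,\mathcal N',\qquad \text{(b) }\ |g_h|>\frac{M_2-m_1}{5\ {\rm TeV}},\qquad \text{(c) }\ q>0.06 . \tag{21}
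$$

The condition $Y\le2.4$ means roughly $m_L\gtrsim|\mu|$, and it includes the centre of the null region at $y_L\simeq1$. The condition $\omega\le1.9$ covers lighter sleptons. For $m_1\le300$ GeV and $\Delta\le45$ GeV, it holds for all $m_L^2\ge m_2^2+(266\ {\rm GeV})^2$.

*Proof.* Suppose that (b) and (c) fail.

*Mixing.* Eq. (8) gives $|w(1+w)|\le0.091$. Since $|w|<0.61$, this means $-0.102\le w\le0.084$. Eq. (5) increases with $w$ and with $q$, so

$$
(s_W^2/c_W^2)\,w\le b\le0.0397 .
$$

Eq. (12) then gives $|k_R/k_L|\le0.195$ and $1.65\le k_L\le2.5$. The smallest $k_L$ occurs at $w=0.084$, $b=0.0252$.

Write $y_R=\eta'y_L$ and $y_\nu=\tau y_L$. By (A2) and $m_\nu\le m_L$,

$$
|\eta'|\le0.215,\qquad 0.4\le\tau\le0.67 . \tag{22}
$$

Result 1 now gives $n\ge F(0.215)>0.252$.

*Total width.* By the right inequality in (17), the charged lepton and neutrino channels together are bounded by the average of

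$$
\phi=g_L^2(1-y_L)^2+g_R^2(1-y_R)^2+\tfrac14(1-y_\nu)^2=\phi_0+y_L\,(C_2\,y_L-2C_1).
$$

Here $\phi_0=0.3757$ is the value without sleptons, and

$$
C_1=g_L^2+\eta'g_R^2+\tau/4,\qquad C_2=g_L^2+\eta'^2g_R^2+\tau^2/4 .
$$

On the rectangle (22), $C_2\le0.1871<\phi_0/2$. The function $2C_1-2.4\,C_2$ is concave, so its minimum lies at a corner. That minimum is $0.0078>0$, at $\eta'=-0.215$, $\tau=0.67$. Hence $\phi/\phi_0\le1+\frac12Y(Y-2.4)_+$.

By (A3), these channels make up at most one third of the width without sleptons. Therefore

$$
d\le1+\tfrac16\,Y(Y-2.4)_+ . \tag{23}
$$

If $Y\le2.4$, statement (a) follows from Eq. (15).

*Light sleptons.* Let $Y>2.4$ and $\omega\le1.9$, and put $\eta=0.215$. For $y\ge1.121$ we have

$$
n_\eta(y)\ge\tfrac14+0.575\,(y-1.121)^2 .
$$

For $\eta y\le1$ this follows from Eq. (19), where $y_0=1.1204$. For $\eta y>1$ it follows from $n_\eta\ge0.575\,(y-1)^2$.

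Since $y\ge Y/1.9$, we obtain $n\ge\frac14+0.159\,(Y-2.13)^2$. Together with (23),

$$
24\left(n-\tfrac d4\right)\ge2.816\,Y^2-13.857\,Y+17.31>0,
$$

because the discriminant is negative. Statement (a) follows again. ∎

Alternative (c) requires a light higgsino, $|\mu|<m_2+373$ GeV. For the sign of $\mu$ used in Ref. [1], it can be eliminated.

**Corollary.** *Under the assumptions of Result 2, let $\mu>0$, $m_1\ge65$ GeV and $\Delta\ge25$ GeV. Then*

$$
\mathcal N\ge\tfrac14\,\mathcal N'\qquad\text{or}\qquad\sigma_{\rm SI}>1.4\times10^{-47}\ {\rm cm}^2 . \tag{24}
$$

*Proof.* If $|g_h|>0.005$, Eq. (9) gives the second statement. Suppose that $|g_h|\le0.005$.

For $\mu>0$ both $p_i$ are positive. Eqs. (5) and (6) then give $w>0$, $b<1$ and $M_2>m_2$. Thus $M_2-m_1>25$ GeV, and (b) fails.

Next, $z_1^2\ge0.9\,s_W^2$, so Eq. (7) gives $p_1\le2.96$ GeV. By Eq. (1), $\mu^2-m_1^2\ge2809\ {\rm GeV}\times m_1$. Using $\Delta<m_Z$ in Eq. (4), with masses in GeV,

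$$
q\le\frac{8586+5.92\,m_1}{2626\,m_1-8316}<0.056 .
$$

So (c) fails as well. ∎

For neutralino dark matter below about 300 GeV, LZ already excludes the second alternative in (24).

### 4.2 Trilepton (3L) Channel

We now bound the effect of sleptons on the third lepton. Let $m_c$ be the chargino mass, and define

$$
\delta=\frac{(M_2-m_1)(\mu^2-m_1^2)}{2(m_1+\mu\sin2\beta)(m_\nu^2-m_c^2)},\qquad
K=\left[1+\frac{2\,(1-m_1^2/m_c^2)^3}{\left(1-(m_c-m_1)^2/m_W^2\right)^2}\right]^{-1}. \tag{25}
$$

**Result 3.** *Assume (A1)–(A3), $\mu>0$, $M_2\mu>m_W^2$, $0<m_c-m_1<m_W$ and $\delta<1$. For any selection of Section 3.3 that requires the lepton from the chargino,*

$$
\mathcal N'\ge G\,\mathcal N_\infty,\qquad G=\frac{3K(1-\delta)^2}{2+(1+2\sqrt2\,\delta)^2}. \tag{26}
$$

*Proof.* *Couplings.* The $W$ couplings are

$$
O^L=N_{12}V_{11}-N_{14}V_{12}/\sqrt2,\qquad O^R=N_{12}U_{11}+N_{13}U_{12}/\sqrt2 .
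$$

The chargino mass matrix has positive entries and positive determinant. We may therefore take $U_{11},V_{11}>0$ and $U_{12},V_{12}<0$. For $N_{11}>0$, Eqs. (2) and (6) give $N_{12},N_{14}<0<N_{13}$.

All terms in $O^L$ and $O^R$ are thus negative, so $|O^L|\ge|N_{12}|V_{11}$ and $|O^R|\ge|N_{12}|U_{11}$. The chargino and neutralino eigenvalue equations also give

$$
m_cO^L-m_1O^R=-c_\beta\left[m_WN_{13}U_{11}-m_Zs_WN_{11}(1-w)\,U_{12}/\sqrt2\right]<0 .
$$

Hence $|O^L/O^R|>m_1/m_c$.

Eq. (13) applies with $m_2\to m_c$ and with $\bar k$ the charged lepton momentum. Up to a common factor, $A_t=a_t$ and $A_u=-a_u$, where

$$
a_t=\frac{|O^L|}{m_W^2-s}+\frac{s_WN_{11}(1+w)V_{11}}{2c_W(m_\nu^2-t)},\qquad
a_u=\frac{|O^R|}{m_W^2-s}-\frac{s_WN_{11}(1-w)U_{11}}{2c_W(m_L^2-u)} . \tag{27}
$$

Call the $W$ terms $a_t^0$ and $a_u^0$. Since $(1+w)/w=(M_2-m_1)/(c_W^2p_1)$, the slepton terms are at most $\delta|O^L|/m_W^2$ and $\delta|O^R|/m_W^2$ in size. In particular, $a_t\ge a_t^0$, and $a_u=r\,a_u^0$ with $1-\delta\le r\le1$.

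*Differential rate.* By property 2 of the cuts, we may integrate over the neutrino direction at fixed lepton momentum. The azimuthal integral makes the decay matrix diagonal in the chargino spin along the lepton direction. The rest of the event supplies non-negative weights for the two spin states, so we treat them separately.

In one state the rate is proportional to $a_u^2$, and it is at least $(1-\delta)^2$ times the rate without sleptons.

For the other state, insert $S=m_c\bar k/(p\cdot\bar k)-p/m_c$ in Eq. (13). The rate is proportional to

$$
T_t\int_0^1d\zeta\left[(a_t-\rho\zeta a_u)^2+\frac{m_c^2}{t}\,\zeta(1-\zeta)\,a_u^2\right],\qquad \zeta=\frac{st}{T_t},\quad\rho=\frac{m_cm_1}{t}. \tag{28}
$$

Note that $m_c^2/t\ge\rho^2$. Put $\zeta_0=|O^L/O^R|/\rho$, so that $\zeta_0>m_1^2/m_c^2$. For $\zeta\le\zeta_0$,

$$
a_t-\rho\zeta a_u\ge r\,(a_t^0-\rho\zeta a_u^0)\ge0 .
$$

Split the integral without sleptons as $J_++J_-$, where $J_-$ is the first term integrated over $\zeta>\zeta_0$. The full integral is then at least $(1-\delta)^2J_+$. Moreover,

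$$
J_+\ge\frac{|O^R|^2\rho^2}{6m_W^4},\qquad J_-\le\frac{|O^R|^2\rho^2\,(1-\zeta_0)_+^3}{3\left[m_W^2-(m_c-m_1)^2\right]^2}.
$$

Thus $J_+\ge K(J_++J_-)$. Both spin states keep at least the fraction $K(1-\delta)^2$ of their rate.

*Total width.* Let $\|\cdot\|^2$ denote the spin-summed phase space integral. Write the amplitude as

$$
\mathcal M=r\mathcal M_0+(a_t-ra_t^0)\,\mathcal T ,
$$

where $\mathcal M_0$ is the $W$ amplitude and $\mathcal T$ is the spinor structure multiplying $a_t$. Eq. (27) gives $0\le a_t-ra_t^0\le2\delta|O^L|/m_W^2$.

The integrand of (28) is at least $a_t^2(1-\zeta)+\zeta(a_t-\rho a_u)^2$. Applied to $\mathcal M_0$, this gives $\|\mathcal M_0\|^2\ge|O^L|^2\|\mathcal T\|^2/(2m_W^4)$. By the triangle inequality,

$$
\|\mathcal M\|\le(1+2\sqrt2\,\delta)\,\|\mathcal M_0\| .
$$

By (A3), the total width grows by at most the factor $[2+(1+2\sqrt2\,\delta)^2]/3$. ∎

Under the combined assumptions of the Corollary and Result 3, the no-lose statement for trileptons is

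$$
\mathcal N_{3L}\ge\frac G4\,\mathcal N_{3L,\infty}\qquad\text{or}\qquad\sigma_{\rm SI}>1.4\times10^{-47}\ {\rm cm}^2 . \tag{29}
$$

For example, take $m_1=250$ GeV, $m_2\simeq m_c=280$ GeV, $\mu=2$ TeV and $\tan\beta=10$. Then $|g_h|=0.0027$, and the null region is centred near $m_L=2.7$ TeV. For $m_R\ge m_L$ and any sneutrino mass above 1.45 TeV, we have $\delta<0.05$ and $G>0.8$. At least one fifth of the trilepton signal survives.

Result 3 also bears on the question left open in Ref. [3]: for $\mu>0$ and small $\delta$, the chargino decay has no null region. Its proof does not extend to $\mu<0$, where Result 2 remains valid.

### 4.3 The null region

We finish with three examples. For given masses, Eq. (6) determines $w$ and $b$ through

$$
w\Delta=c_W^2\left[p_1(1+w)-wp_2(1-b)\right],\qquad b\Delta=s_W^2\left[p_2(1-b)+bp_1(1+w)\right]. \tag{30}
$$

Table 1 lists the solutions.

| | $m_1$ | $m_2$ | $\mu$ | $\tan\beta$ | $w$ | $b$ | $k_L$ | $k_R$ | $\Lambda$ |
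|---|---|---|---|---|---|---|---|---|---|
| I | 75 | 140 | 280 | 5 | 0.221 | 0.120 | 1.51 | 0.97 | 261 |
| II | 64 | 120 | 300 | 4 | 0.25 | 0.12 | 1.40 | 0.91 | 299 |
| III | 240 | 260 | 580 | 10 | 0.4166 | 0.1394 | 1.013 | 0.990 | 528.2 |

*Table 1: Mixing and interference parameters. Masses are in GeV.*

For points I and II we only make estimates, evaluating Eq. (11) at $s=\Delta^2/2$ and $t=u$.

**Point I** resembles mSUGRA with $M_{1/2}\simeq200$ GeV. The two amplitudes vanish at $m_L\simeq297$ GeV and $m_R\simeq247$ GeV. With the usual mSUGRA mass relations, these correspond to $M_0\simeq255$ GeV and $230$ GeV. Both values lie inside the gap of Ref. [1], which is deep because the two zeros nearly coincide. The same mixing gives $|g_h|\simeq0.055$ and $\sigma_{\rm SI}\simeq2\times10^{-45}\,{\rm cm}^2$.

**Point II** is the benchmark of Ref. [11]. That paper describes the right-handed interference as constructive, whereas Eq. (12) makes it destructive for $b>0$. With our sign, the leptonic branching ratio falls by a factor of about 3.4 when the common slepton mass is lowered from 1 TeV to 400 GeV. The four-lepton counts reported in Ref. [11] fall from 732 to 63, and $\sqrt{732/63}=3.4$. The opposite sign would give almost no suppression.

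**Point III** shows that alternative (b) cannot be removed from Result 2. Take $m_L=m_R=580$ GeV. Over the whole Dalitz plot,

$$
0.965\le y_L\le1.053,\qquad0.943\le y_R\le1.028 .
$$

By (17), $n\le0.0033$ everywhere, while $d\ge2/3$ by (A3). Hence $\mathcal N<\mathcal N'/200$ for every admissible selection.

This point has $N_{11}^2=0.93$, $q=0.051$ and $Y=1.05$, so only alternative (b) remains. Indeed $|g_h|=0.037$ and $\sigma_{\rm SI}\simeq8\times10^{-46}\,{\rm cm}^2$. If $\tilde\chi_1^0$ is not the dark matter, a deep null region therefore exists at the masses now being tested at the LHC.

## 5 Conclusions

We have shown that gaugino lepton signals and dark matter scattering are complementary in the region left uncovered by Ref. [1]. The floor (16) fixes how deep the slepton interference can be, and Eqs. (5) and (8) tie this depth to the Higgs coupling of the lightest neutralino. The outcome is the no-lose statement (24) for lepton pairs and (29) for trileptons.

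These inequalities extend limits derived with decoupled sleptons into the interference region, without a new simulation. Suppose that the assumptions above hold and that $\sigma_{\rm SI}$ is below $1.4\times10^{-47}\,{\rm cm}^2$. A point whose decoupled trilepton yield in a symmetric signal region exceeds the upper limit by the factor $4/G$ then remains excluded.

The results do not raise the mass limits within mSUGRA itself, and they do not cover the stau-dominated decays at large $\tan\beta$. They also hold only at tree level. Slepton loops affect $\tilde\chi_2^0\to\tilde\chi_1^0\gamma$, a decay which matters at small splittings [13]. If such effects multiply the remaining width in (A3) by $\lambda>1$, the bounds on $\mathcal N$ weaken by at most the factor $\lambda$.
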